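\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{The minimum overlap constant exceeds $0.3806$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the constant in Erd\H{o}s' minimum overlap problem is greater than $0.3806$. This improves White's bound $0.379005$ and the recent bound $0.380552$ of Chung, Du and Wesley. The proof uses a single cubic spline, specified by fourteen integers, and no subdivision of a parameter space. Its numerical input is Gaussian elimination on four integer matrices of order at most $15$.
\end{abstract}

\section{Introduction}

Split $\{1,\ldots,2n\}$ into two sets $A,B$ of size $n$, and let $M_k$ count the pairs $(a,b)\in A\times B$ with $a-b=k$. Erd\H{o}s~\cite{E} asked in 1955 for the size of
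\[ M(n)=\min_{A,B}\ \max_k M_k .\]
The limit $\mu=\lim M(n)/n$ exists by a theorem of Haugland~\cite{H1}, and is called the \emph{minimum overlap constant}.

Moser~\cite{M} proved $\mu\geq\sqrt{4-\sqrt{15}}=0.35639\ldots$. White~\cite{W} raised this to $0.379005$ with a family of convex programs built from Fourier coefficients. Kim and Pilanci~\cite{KP} added semidefinite constraints to those programs and reached $0.37912$. The best lower bound we know of in the literature is $0.380552$, reported by Chung, Du and Wesley~\cite{CDW}.\footnote{We also recall an online announcement by L.~Price of a value near $0.380555$, for which we have no citable source. Theorem~\ref{T1} exceeds this value too.} On the other side, step functions give the upper bounds $0.380927$~\cite{H2}, $0.380876$~\cite{TTT} and $0.380870$~\cite{Eu}, and small further gains continue to be reported.

It is convenient to work with the function version of the problem, due to Moser and Murdeshwar~\cite{M2}. Let $f\colon[-1,1]\to[0,1]$ be measurable with integral $1$, let $g=1-f$ on $[-1,1]$, extend both by zero, and consider
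\begin{equation}\label{contver} \sup_x\int f(t)g(x+t)\,dt. \end{equation}
A partition gives such an $f$: cut $[-1,1]$ into $2n$ equal cells and take the indicator of the cells indexed by $A$. The integral in \eqref{contver} then interpolates the values $M_k/n$ linearly. So a lower bound for \eqref{contver} is a lower bound for $M(n)/n$.

\begin{theorem}\label{T1} For every $f$ as above, the quantity \eqref{contver} exceeds $0.3806007$. In particular $M(n)>0.3806\,n$ for all $n\geq1$, and $\mu>0.3806$.
\end{theorem}

This removes about $15\%$ of the interval between the bounds of \cite{CDW} and \cite{Eu}. It does not determine $\mu$.

\section{Outline}

We dilate by $14$, so that our spline has its knots at the integers. From now on $I=[-14,14]$, the function $f\colon\R\to[0,1]$ vanishes outside $I$ and has integral $14$, and
\begin{equation}\label{fgm} g=\ind_I-f,\qquad M(x)=\int f(t)g(x+t)\,dt,\qquad \Omega=\|M\|_\infty .\end{equation}
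The function $M$ is continuous and nonnegative, and \eqref{contver} equals $\Omega/14$. We will prove $\Omega>5.32841$.

The plan is to estimate $\int qM$ from both sides for a fixed even function $q$. This principle is already present in Moser's variance argument and in the dual form of White's programs, where $q$ is built from polynomials and trigonometric functions. We take $q$ to be a compactly supported spline and use three observations.

First, $M$ is subadditive on each half-line. This lets $q$ be negative near the origin at a smaller cost than $M\geq0$ alone would allow.

Second, for a cubic spline $q$, the integral $\int qM$ is a constant plus an average of values of one quadratic form in $29$ variables. There is no discretization error. The form is indefinite, but for the even part of $f$ we can eliminate all except eight variables and optimize exactly over those eight.

Third, the odd part of $f$ makes $M(x)$ differ from $M(-x)$, which raises $\Omega$. This gain is linear in the odd part, and it outweighs the quadratic loss that the odd part can cause. For this reason no case analysis is needed.

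Section~\ref{setup} contains the general properties of $M$, and Section~\ref{splinesec} introduces $q$. In Section~\ref{quadsec} we bound the quadratic form and prove Theorem~\ref{T1}. The matrix data are in the Appendix.

\section{Set up}\label{setup}

\subsection{Properties from subadditivity}

The pointwise inequality behind the next lemma is the familiar triangle inequality for cuts; see~\cite{DL}.

\begin{lemma}\label{subadd} Let $q$ be continuously differentiable and nondecreasing on $[0,\ell]$, and suppose $\int_0^\ell xq(x)\,dx\leq0$. Then
\[ \int_0^\ell q(x)M(x)\,dx\leq0\quad\text{and}\quad\int_0^\ell q(x)M(-x)\,dx\leq0.\]
\end{lemma}

\begin{proof} For $a,b,c\in[0,1]$ we have
\[ a(1-b)+b(1-c)-a(1-c)=a(1-b)c+(1-a)b(1-c)\geq0.\]
Let $x,y\geq0$. If $t$ and $t+x+y$ lie in $I$, then so does $t+x$, and therefore
\[ f(t)g(t+x+y)\leq f(t)g(t+x)+f(t+x)g(t+x+y).\]
For all other $t$ the left side is zero. Integrating gives $M(x+y)\leq M(x)+M(y)$.

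Put $G(z)=\int_0^zM$. Integrating $M(z)\leq M(x)+M(z-x)$ over $0\leq x\leq z$ gives $zG'(z)\leq2G(z)$, so $G(z)/z^2$ is nonincreasing. Thus $G(z)\geq\rho z^2$ on $[0,\ell]$, where $\rho=G(\ell)/\ell^2\geq0$. Since $q'\geq0$,
\[ \int_0^\ell qM=q(\ell)G(\ell)-\int_0^\ell q'G\leq\rho\left(q(\ell)\ell^2-\int_0^\ell z^2q'(z)\,dz\right)=2\rho\int_0^\ell zq(z)\,dz\leq0.\]
Exchanging $f$ and $g$ replaces $M(x)$ by $M(-x)$ and gives the second claim.
\end{proof}

\subsection{Properties from the antiderivative}

Let $h=f-g$ and $H(t)=\int_{-\infty}^th$. Write
\[ H=J+K,\qquad J\text{ odd},\quad K\text{ even}.\]
Since $|h|\leq1$ and $\int h=0$, the functions $H,J,K$ are $1$-Lipschitz and vanish outside $I$. The function $J$ records the even part of $f$, and $K$ records the odd part.

\begin{lemma}\label{ident} For $0\leq x\leq28$ we have $M(x)-M(-x)=K(14-x)$. Consequently
\begin{equation}\label{Kbounds} |K(14-x)|\leq\min\{x,\Omega\}\quad\text{and}\quad M(x)+M(-x)\leq2\Omega-|K(14-x)|.\end{equation}
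Moreover, if $q\in C^2(\R)$ is even and supported in $[-28,28]$, then
\begin{equation}\label{energy} 4\int qM=\int(28-|x|)q(x)\,dx+E(J)+E(K),\end{equation}
where $E(\phi)=\iint q''(s-t)\phi(s)\phi(t)\,ds\,dt$.
\end{lemma}

\begin{proof} Let $R(x)=\int h(t)h(t+x)\,dt$. For $0\leq x\leq28$,
\[ 4M(\pm x)=\int_{-14}^{14-x}(1\pm h(t))(1\mp h(t+x))\,dt=28-x-R(x)\pm2K(14-x).\]
This gives the first identity. The bounds \eqref{Kbounds} follow because $0\leq M\leq\Omega$, and $K$ is $1$-Lipschitz with $K(14)=0$.

Integrating by parts in both variables,
\[ -\int qR=-\iint q(s-t)h(s)h(t)\,ds\,dt=E(H).\]
As $q''$ is even, $E(H)=E(J)+E(K)$, and \eqref{energy} follows.
\end{proof}

\section{The test function}\label{splinesec}

Let $\chi=\ind_{[-1/2,1/2]}$, let $\Lambda=\chi*\chi$ be the hat function, and let $S=\Lambda*\Lambda$ be the cubic B-spline. Our test function is
\[ q(x)=\sum_kw_kS(x-k),\]
where $w_{-k}=w_k$, the values $w_0,\ldots,w_{13}$ are in Table~\ref{coeffs}, and $w_k=0$ for $|k|\geq14$. These values came from numerical optimization, which plays no part in the proof. We also need the even sequences
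\[ c_k=w_{k-1}-2w_k+w_{k+1},\qquad e_k=-c_{k-1}+2c_k-c_{k+1},\]
and an even sequence of weights $v_k$, given in the same table. All four sequences vanish for $|k|>15$.

\begin{table}[h!]\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|rrrrrrrrrrrrrrrr|}
\hline
$k$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\
\hline\hline
$w_k$&$-37$&54&250&488&699&840&904&875&756&583&387&214&86&12&0&0\\
$c_k$&182&105&42&$-27$&$-70$&$-77$&$-93$&$-90$&$-54$&$-23$&23&45&54&62&12&0\\
$e_k$&154&$-14$&6&$-26$&$-36$&9&$-19$&$-33$&5&$-15$&24&13&1&58&$-38$&$-12$\\
$v_k$&0&0&30&80&140&200&200&200&200&200&200&200&200&0&0&0\\
\hline
\end{tabular}
\caption{Coefficients}\label{coeffs}
\end{table}

We have $q''(x)=\sum_kc_k\Lambda(x-k)$, and for $0\leq s\leq1$,
\begin{equation}\label{pieces} q(k+s)=(1-s)w_k+sw_{k+1}+\tfrac16\left((1-s)^3c_k+s^3c_{k+1}\right).\end{equation}
Let $v(t)=\sum_kv_k\Lambda(t-k)$, and fix $\ell=0.391$.

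\begin{lemma}\label{qlem} The function $q$ has the following properties.
\begin{enumerate}
\item[(i)] It satisfies the hypotheses of Lemma~\ref{subadd} on $[0,\ell]$, and $q\geq0$ on $[\ell,\infty)$.
\item[(ii)] $v(14-x)\min\{x,16/3\}\leq2q(x)$ for $1\leq x\leq13$.
\item[(iii)] $\int_{|x|\geq\ell}q<12260.74$ and $\int(28-|x|)q(x)\,dx=264727+\frac7{15}$.
\end{enumerate}
\end{lemma}

\begin{proof} On $[0,1]$ we have $q(x)=-\frac{20}3+91x^2-\frac{77}6x^3$. This is increasing, $q(\ell)>0$, and
\[ \ell^{-2}\int_0^\ell xq(x)\,dx=-\frac{10}3+\frac{91}4\ell^2-\frac{77}{30}\ell^3=-0.0087\ldots<0.\]
By \eqref{pieces}, $q$ lies above the piecewise linear function with values $w_k+\min\{c_k,0\}/6$ at the integers. For $k=1,\ldots,15$ these values are at least
\begin{equation}\label{nodes} 54,\ 250,\ 483,\ 687,\ 827,\ 888,\ 860,\ 747,\ 579,\ 387,\ 214,\ 86,\ 12,\ 0,\ 0.\end{equation}
Since $q$ vanishes beyond $15$, this proves (i).

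The left side of (ii) is at most $400(x-1)$ on $[1,2]$, at most $200x$ on $[2,6]$, and equal to $\frac{16}3v(14-x)$ on $[6,13]$. These bounds are linear between consecutive integers, and at the integers they are at most twice the numbers in \eqref{nodes}. This proves (ii).

For (iii), we have $\int q=\sum_kw_k=12259$ and $\int_0^\ell q=-0.8684\ldots$, which gives the first claim. The integral $\int|x|S(x-k)\,dx$ equals $7/15$ for $k=0$, equals $61/60$ for $|k|=1$, and equals $|k|$ otherwise. As $\sum_{k\geq1}kw_k=39270$,
\[ \int|x|q(x)\,dx=2\cdot39270+\frac{54}{30}-\frac{7\cdot37}{15}=78524+\frac8{15}.\]
Subtracting this from $28\cdot12259=343252$ gives the second claim.
\end{proof}

For $y=(y_{-14},\ldots,y_{14})\in\R^{29}$ define
\[ T(y)=\sum_{i,j}c_{i-j}y_iy_j .\]
We always put $y_i=0$ for $|i|>14$. The next lemma is the reason for choosing a cubic spline.

\begin{lemma}\label{fibre} Let $\phi$ be continuous and vanish outside $I$. For $|\theta|\leq1/2$ put $y_i(\theta)=(\phi*\chi)(i+\theta)$. Then
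\[ E(\phi)=\int_{-1/2}^{1/2}T(y(\theta))\,d\theta,\qquad\text{and}\qquad\sum_iy_i(\theta)=\int\phi\quad\text{for every }\theta.\]
\end{lemma}

\begin{proof} Let $Y=\phi*\chi$, which vanishes for $|u|\geq14.5$. Since $\Lambda=\chi*\chi$,
\[ E(\phi)=\sum_kc_k\iint\Lambda(s-t-k)\phi(s)\phi(t)\,ds\,dt=\sum_kc_k\int Y(u+k)Y(u)\,du.\]
Now write $u=j+\theta$ with $j$ an integer. The second identity holds because the unit intervals centred at the points $i+\theta$ tile the line.
\end{proof}

\section{Bounding the quadratic form}\label{quadsec}

Write $y=y^++y^-$, where $y^+$ is even and $y^-$ is odd in the index. Then $T(y)=T(y^+)+T(y^-)$. We describe these two terms with the symmetric matrices
\begin{align*}
P_{ij}&=c_{i-j}-c_{i+j},\qquad Q_{ij}=e_{i-j}-e_{i+j-1}&&(1\leq i,j\leq14),\\
D^-_{ij}&=c_{i-j}-c_{i+j}+v_i\delta_{ij},\qquad D^+_{ij}=c_{i-j}+c_{i+j}+v_i\delta_{ij}&&(1\leq i,j\leq14),
\end{align*}
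where $D^+$ has an additional row and column of index $0$, with $D^+_{00}=c_0/2$ and $D^+_{0j}=c_j$.

Let $P'$ and $Q'$ be the $4\times4$ Schur complements of the leading $10\times10$ blocks of $P$ and $Q$. Let $L$ be the $4\times4$ matrix with ones on and above the diagonal and zeros below it. Set
\[ U=-\tfrac12\left(L^TP'L+(L^2)^TQ'L^2\right),\qquad X=-\tfrac12\left(L^TP'L-(L^2)^TQ'L^2\right).\]
The following lemma contains everything we need about these explicit rational matrices. It is a direct calculation by Gaussian elimination, whose output is recorded in the Appendix.

\begin{lemma}\label{data}
\begin{enumerate}
\item[(i)] The matrices $D^+$, $D^-$ and the leading $10\times10$ blocks of $P$ and $Q$ are positive definite.
\item[(ii)] For $u=(3,2,1,\frac16)^T$ and $r=(\frac72,\frac52,\frac32,\frac12)^T$ we have
\[ u^TP'u>-1765,\qquad P'_{44}>-392,\qquad r^TQ'r>748.5.\]
\item[(iii)] With an error less than $1$ in each entry,
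\[ U\approx\begin{pmatrix}-25&-43&-71&-38\\-43&-82&-93&-25\\-71&-93&14&254\\-38&-25&254&649\end{pmatrix},\qquad
X\approx\begin{pmatrix}21&87&132&141\\87&221&336&416\\132&336&660&983\\141&416&983&1541\end{pmatrix}.\]
\end{enumerate}
\end{lemma}

\subsection{The odd part of $f$}

\begin{prop}\label{Kprop} If $\Omega\leq16/3$, then $\displaystyle E(K)+4\int_\ell^\infty q(x)|K(14-x)|\,dx\geq0$.
\end{prop}

\begin{proof} On even vectors, the form $T(y)+\sum_iv_iy_i^2$ is twice the form of $D^+$ in $y_0,\ldots,y_{14}$. On odd vectors, it is twice the form of $D^-$ in $y_1,\ldots,y_{14}$. By Lemma~\ref{data}(i) it is therefore nonnegative on $\R^{29}$. Lemma~\ref{fibre} and the inequality $(K*\chi)^2\leq K^2*\chi$ now give
\[ -E(K)\leq\sum_iv_i\int_{-1/2}^{1/2}(K^2*\chi)(i+\theta)\,d\theta=\int vK^2=2\int_1^{13}v(14-x)K(14-x)^2\,dx.\]
By \eqref{Kbounds} and Lemma~\ref{qlem}(ii), the right side is at most $4\int_1^{13}q(x)|K(14-x)|\,dx$. The result follows since $q\geq0$ on $[\ell,\infty)$.
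\end{proof}

\subsection{The even part of $f$}

Eliminating the interior variables will leave us with the form
\[ F(a,b)=a^TUa+b^TUb+2a^TXb,\qquad a,b\in\R^4,\]
where $a$ and $b$ describe the even part of $f$ near the two ends of $I$. We need to maximize $F$ over a box. If all its coefficients were nonnegative, the maximum would be at the top corner. The next lemma shows that this remains true in spite of the negative entries of $U$.

\begin{lemma}\label{corner} Let $\alpha,\beta\geq0$ with $\alpha+\beta\leq1/2$, and put
\[ m=(1,1,1-\beta,\alpha)^T,\qquad m'=(1,1,1-\alpha,\beta)^T.\]
If $|a_i|\leq m_i$ and $|b_i|\leq m_i'$ for all $i$, then $F(a,b)\leq F(m,m')$.
\end{lemma}

\begin{proof} For $x,y\in[-1,1]$ let $d(x,y)=1-xy\geq0$. We have $d(x,y)\leq d(x,z)+d(z,y)$ for all $z\in[-1,1]$, as one sees by checking $z=\pm1$. Write $a_i=m_ix_i$ and $b_i=m_i'x_i'$ with $x_i,x_i'\in[-1,1]$. Then
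\begin{equation}\label{deficit}\begin{split} F(m,m')-F(a,b)={}&\sum_{i,j}U_{ij}\left(m_im_jd(x_i,x_j)+m_i'm_j'd(x_i',x_j')\right)\\&+2\sum_{i,k}X_{ik}m_im_k'd(x_i,x_k').\end{split}\end{equation}
Note that $2d(x_1,x_1')\geq d(x_1,x_1)+d(x_1',x_1')$ and $m_1=m_1'=1$. So the right side of \eqref{deficit} does not increase if we replace $U_{11}$ by $U_{11}+X_{11}$ and $X_{11}$ by $0$. By Lemma~\ref{data}(iii), it then does not increase if we replace $U$ by $-N$ and $X$ by $W$, where
\[ N=\begin{pmatrix}6&44&72&39\\44&83&94&26\\72&94&0&0\\39&26&0&0\end{pmatrix},\qquad
W=\begin{pmatrix}0&86&131&140\\86&220&335&415\\131&335&659&982\\140&415&982&1540\end{pmatrix}.\]

Let $p=(0,86,131,140)^T$, $\nu=Nm$, $\nu'=Nm'$, and
\[ Z=p^Tm=217-131\beta+140\alpha,\qquad Z'=p^Tm'=217-131\alpha+140\beta.\]
Average the inequality $d(x_i,x_j)\leq d(x_i,x_k')+d(x_j,x_k')$ over $k$, with weights $p_km_k'/Z'$. This gives
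\[ \sum_{i,j}N_{ij}m_im_jd(x_i,x_j)\leq2\sum_{i,k}\frac{\nu_ip_k}{Z'}m_im_k'd(x_i,x_k').\]
The same holds with primed and unprimed quantities exchanged. Hence it is enough to show that
\begin{equation}\label{load} \frac{\nu_ip_k}{Z'}+\frac{\nu_k'p_i}{Z}\leq W_{ik}\qquad(1\leq i,k\leq4).\end{equation}

For $i=1$ or $k=1$, this follows from $\nu_1,\nu_1'\leq141.5$ and $Z,Z'\geq151.5$. For the other cases, observe that all entries of $\nu$ and $\nu'$ are at most $234$. Also $Z\geq217+131(\alpha-\beta)$ and $Z'\geq217-131(\alpha-\beta)$, so
\[ \frac1Z+\frac1{Z'}\leq\frac1{151.5}+\frac1{282.5}<\frac1{98}.\]
For $i=k=2$ the left side of \eqref{load} is thus less than $234\cdot86/98<220$. In the remaining cases it is less than $234\cdot140/98<335\leq W_{ik}$.
\end{proof}

\begin{prop}\label{Jprop} We have $E(J)>-3406.4$.
\end{prop}

\begin{proof} Fix $|\theta|\leq1/2$ and let $y=y(\theta)$ be the vector of Lemma~\ref{fibre} for $\phi=J$. For $1\leq k\leq4$ put
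\[ a_k=y_{10+k}-y_{11+k},\qquad b_k=y_{-11-k}-y_{-10-k}.\]
Since $|J'|\leq\ind_I$ almost everywhere,
\[ |y_{i+1}-y_i|=\left|\int J'(t)\Lambda(t-i-\theta-\tfrac12)\,dt\right|\leq\int_I\Lambda(t-i-\theta-\tfrac12)\,dt.\]
Hence $a,b$ satisfy the hypotheses of Lemma~\ref{corner} with $\alpha=\frac12(\frac12-\theta)^2$ and $\beta=\frac12(\frac12+\theta)^2$.

The number $T(y^-)$ is twice the form of $P$ at $(y_1^-,\ldots,y_{14}^-)$, and the last four of these coordinates make up the vector $L(a+b)/2$. By Lemma~\ref{data}(i) we may minimize over the first ten coordinates, which gives
\[ T(y^-)\geq\tfrac12(a+b)^TL^TP'L(a+b).\]

Next put $z_i=\sum_{j\geq i}y_j^+$. We have $\sum_jy_j^+=\int J=0$. It follows that $z_{1-i}=-z_i$, and that $z$ is supported on $-13\leq i\leq14$. Substituting $y_i^+=z_i-z_{i+1}$ gives $T(y^+)=\sum_{i,j}e_{i-j}z_iz_j$, which is twice the form of $Q$ at $(z_1,\ldots,z_{14})$. The last four of these coordinates make up $L^2(a-b)/2$, so in the same way
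\[ T(y^+)\geq\tfrac12(a-b)^T(L^2)^TQ'L^2(a-b).\]

Adding the two bounds and applying Lemma~\ref{corner}, we obtain $T(y)\geq-F(a,b)\geq-F(m,m')$. Put $\gamma=\frac18+\frac12\theta^2$ and $u_\gamma=(3,2,1,\gamma)^T$. Then $L(m+m')/2=u_\gamma$ and $L^2(m-m')/2=-\theta r$, and so
\[ T(y(\theta))\geq2u_\gamma^TP'u_\gamma+2\theta^2r^TQ'r.\]
For $\theta$ uniform on $[-\frac12,\frac12]$, the mean of $\theta^2$ is $1/12$, while $\gamma$ has mean $1/6$ and variance $1/720$. By Lemma~\ref{fibre} and Lemma~\ref{data}(ii),
\[ E(J)\geq2u^TP'u+\frac{P'_{44}}{360}+\frac{r^TQ'r}6>-3530-1.09+124.75>-3406.4.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

If $\Omega>16/3$ there is nothing to prove, so assume $\Omega\leq16/3$. By Lemma~\ref{subadd}, Lemma~\ref{qlem}(i) and \eqref{Kbounds},
\[ \int qM\leq\int_\ell^\infty q(x)\big(M(x)+M(-x)\big)\,dx\leq\Omega\int_{|x|\geq\ell}q-\int_\ell^\infty q(x)|K(14-x)|\,dx.\]
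Combining this with \eqref{energy} gives
\[ 4\Omega\int_{|x|\geq\ell}q\ \geq\ \int(28-|x|)q(x)\,dx+E(J)+\left(E(K)+4\int_\ell^\infty q(x)|K(14-x)|\,dx\right).\]
The term in parentheses is nonnegative by Proposition~\ref{Kprop}. Lemma~\ref{qlem}(iii) and Proposition~\ref{Jprop} now yield
\[ \Omega>\frac{264727.46-3406.4}{4\cdot12260.74}=\frac{261321.06}{49042.96}>5.32841.\]
Therefore $\Omega/14>0.3806007$. \qed

\section{Concluding remarks}

White~\cite{W} suggested that an optimal $f$ should be even. Our proof gives a quantitative statement in this direction. By \eqref{nodes}, the two sides of Lemma~\ref{qlem}(ii) differ by at least $560$ on $[4,7]$. So the right side of Proposition~\ref{Kprop} can be raised from $0$ to $1120\int_4^7|K(14-x)|\,dx$. Let $M_0$ denote the overlap function at the original scale, supported on $[-2,2]$. Whenever $\|M_0\|_\infty\leq8/21=0.38095\ldots$, we obtain
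\[ \|M_0\|_\infty\geq0.3806+0.31\int_{2/7}^{1/2}|M_0(x)-M_0(-x)|\,dx.\]
For any $f$ that matches the known upper bounds on $\mu$, the last integral is thus less than $0.0011$.

The coefficients $w_k$ are not exactly optimal, and more knots should give a slightly better bound. Our rough estimates suggest that the gain would be of order $10^{-5}$. We expect that determining $\mu$ will take more than a single test function.

\section{Appendix: Matrix data}

We record the calculation behind Lemma~\ref{data}. Apply symmetric Gaussian elimination in the natural order of the indices: ten steps for $P$ and $Q$, and all steps for $D^-$ and $D^+$. The pivots are listed in Table~\ref{pivots}. They are all positive, which is part (i).

\begin{table}[h!]\centering\small
\begin{tabular}{|c|l|}
\hline
Matrix&Pivots, each with error less than $1$\\
\hline\hline
$P$&140, 128, 140, 83, 88, 84, 116, 45, 65, 18\\
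$Q$&168, 178, 135, 186, 136, 123, 74, 115, 63, 63\\
$D^-$&140, 158, 228, 254, 311, 307, 336, 292, 286, 281, 289, 284, 88, 82\\
$D^+$&91, 103, 114, 147, 208, 254, 247, 219, 240, 270, 297, 304, 310, 100, 62\\
\hline
\end{tabular}
\caption{Elimination output}\label{pivots}
\end{table}

After ten steps the remaining blocks are, with an error less than $0.2$ in each entry,
{\small
\[ P'\approx\begin{pmatrix}3.7&-47.0&-17.3&-42.0\\-47.0&-48.8&-86.9&-106.3\\-17.3&-86.9&-326.8&-414.0\\-42.0&-106.3&-414.0&-390.8\end{pmatrix},\quad
Q'\approx\begin{pmatrix}46.5&37.1&-10.5&-98.0\\37.1&-31.3&-25.7&81.2\\-10.5&-25.7&73.1&-2.2\\-98.0&81.2&-2.2&28.4\end{pmatrix}.\]}%
The unrounded blocks give the matrices in part (iii). They also give
\[ u^TP'u\approx-1764.87,\qquad r^TQ'r\approx748.90,\]
each with an error less than $0.1$, which completes part (ii).

These last two numbers are the only ones for which the proof needs much accuracy. They are the minima of the forms of $P$ and $Q$ when the last four coordinates are fixed at $u$ and $r$. To two decimals, the first ten coordinates of the minimizers are
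\begin{gather*}
(0.88,\ 1.75,\ 2.40,\ 2.53,\ 2.77,\ 3.23,\ 3.29,\ 2.96,\ 2.90,\ 3.40),\\
(0.46,\ 1.43,\ 1.94,\ 2.17,\ 2.91,\ 2.91,\ 2.96,\ 3.15,\ 3.08,\ 2.52).
\end{gather*}
Substituting these rounded vectors directly into the two forms gives $-1764.864\ldots$ and $748.91\ldots$.

We carried out the eliminations in fixed-precision decimal arithmetic. Those for $P$ and $Q$ were cross-checked by this substitution, and those for $D^\pm$ by evaluating the forms at the all-ones vector. Every claim in Lemma~\ref{data} is an inequality between rational numbers determined by Table~\ref{coeffs}, so it can also be checked in exact arithmetic.

\begin{thebibliography}{99}

\bibitem{CDW} S. Chung, W. Du and W. J. Wesley, \emph{Autonomous mathematical discovery in an open-world multi-agent environment}, arXiv:2608.23691 (2026).

\bibitem{DL} M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.

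\bibitem{E} P. Erd\H{o}s, \emph{Some remarks on number theory} (in Hebrew), Riveon Lematematika 9 (1955), 45--48.

\bibitem{H1} J. K. Haugland, \emph{Advances in the minimum overlap problem}, J. Number Theory 58 (1996), 71--78.

\bibitem{H2} J. K. Haugland, \emph{The minimum overlap problem revisited}, arXiv:1609.08000 (2016).

\bibitem{KP} S. Kim and M. Pilanci, \emph{AI-assisted discovery of convex relaxations via dual agents}, arXiv:2606.31182 (2026).

\bibitem{M} L. Moser, \emph{On the minimal overlap problem of Erd\H{o}s}, Acta Arith. 5 (1959), 117--119.

\bibitem{M2} L. Moser and M. G. Murdeshwar, \emph{On the overlap of a function with the translation of its complement}, Colloq. Math. 15 (1966), 93--97.

\bibitem{W} E. P. White, \emph{A new bound for Erd\H{o}s' minimum overlap problem}, Acta Arith. 208 (2023), 235--255; arXiv:2201.05704.

\bibitem{Eu} A. Xin et al., \emph{EurekAgent: agent environment engineering is all you need for autonomous scientific discovery}, arXiv:2606.13662 (2026).

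\bibitem{TTT} M. Yuksekgonul et al., \emph{Learning to discover at test time}, arXiv:2601.16175 (2026).

\end{thebibliography}

\end{document}
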